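\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm,graphicx}
\usepackage[margin=3cm]{geometry}

\renewcommand{\phi}{\varphi}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\Lori}{\mathop{\scalebox{1.5}{$\lori$}}\nolimits}
\newcommand{\To}{\Rrightarrow}
\newcommand{\ibox}{\boxplus}
\newcommand{\idia}{\Diamond}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Th}{\mathrm{th}}
\newcommand{\cn}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\ax}[1]{\textup{(\texttt{#1})}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\title{Frame Conditions in Inquisitive Neighborhood Logic}
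\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the inquisitive neighborhood logic of every class of frames defined by a combination of the thirteen frame conditions considered by Ciardelli. Complete axiomatizations were known for combinations of six of these conditions, and the other seven were left open. For each of the $2^{13}$ combinations we give an explicit, strongly complete proof system, and we prove the finite model property and decidability. Finitely many axiom schemata suffice except in one situation: for reflexive, decreasing frames closed under intersections, we show that no finite set of schemata is complete.
\end{abstract}

\section{Introduction}

Suppose that a world has just two neighborhoods, $\{a\}$ and $\{a,b,c\}$, where $a,b,c$ satisfy different atoms. This family is not convex, since it omits the intermediate set $\{a,b\}$. However, if we replace the first neighborhood by $\{a'\}$, with $a'$ a duplicate of $a$, the family becomes convex, and no bisimulation-invariant language can detect the change. Now suppose that we also require closure under unions. Then we must add $\{a',a,b,c\}$, and convexity brings in $\{a',b\}$, a neighborhood of a new sort. So a frame condition may be invisible by itself and yet have logical consequences in the presence of others.

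A natural language in which to study these consequences is the inquisitive neighborhood logic of \citet{C22,C24}. It extends inquisitive propositional logic with a conditional $\phi\To\psi$, saying that the neighborhoods which support $\phi$ also support $\psi$, and its expressive power matches neighborhood bisimilarity. \citet[\S6--7]{C24} proves strong completeness for the class of all frames and for every combination of six conditions: downward monotonicity, closure under finite unions, reflexivity, non-triviality, decreasingness and increasingness. He lists seven further conditions whose axiomatization he leaves open: upward monotonicity, convexity, closure under finite intersections, under arbitrary intersections and under arbitrary unions, nestedness, and weak centering. These include the conditions behind filters and behind the sphere models of \citet{Lewis}.

In this paper we solve these seven problems, and we do so for every combination of the thirteen conditions. Our main result, Theorem~\ref{th:main}, has three parts. First, each combination has an explicit, strongly complete axiomatization. Second, finitely many schemata suffice for all but six of the $8192$ combinations, and do not suffice for those six. The six have a single logic, that of reflexive, decreasing frames closed under intersections. Third, all the logics have the finite model property and are decidable.

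Unlike in the known cases, one cannot simply assign an axiom to each condition. Convexity alone needs no axiom, but it needs one when combined with closure under unions or intersections, and another when combined with weak centering and decreasingness. Upward monotonicity needs an axiom that is a question. Closure under intersections needs a single familiar axiom, until reflexivity and decreasingness are added; it then needs infinitely many, unless we also add closure under unions or another suitable condition.

With respect to statements, the logic is as expressive as the instantial neighborhood logic of \citet{INL}, who give a complete system and determine the complexity of satisfiability over all frames. We thus claim no novelty for the decidability or the finite model property of the basic logic. \citet{MP} prove decidability over downward-monotone frames by filtration, and \citet{C26} proves completeness and the finite model property for a multi-agent version interpreted on concurrent game structures. \citet{Zhao} develops correspondence theory for instantial neighborhood logic. Our topological treatment of the canonical model follows the duality of \citet{BEG}. We also borrow three classical ideas: axioms that describe the rounds of a game \citep{HH}, maximal points in transitive models \citep{Fine}, and the finiteness of models of finite depth up to bisimulation \citep{Seg}.

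Section~\ref{sec:background} recalls the logic and its canonical model. Section~\ref{sec:axioms} presents the axioms and states the main theorem. Section~\ref{sec:spaces} works out what the axioms say about the canonical model, and Section~\ref{sec:completeness} proves completeness. Section~\ref{sec:nfa} proves the negative result, Section~\ref{sec:fmp} establishes the finite model property, and Section~\ref{sec:further} lists some remaining questions.

\section{Background}\label{sec:background}

The facts stated without proof in this section can be found in \citet{C24}.

\subsection{Inquisitive neighborhood logic}

\paragraph{Syntax.} Formulas are built from a countably infinite set of atoms and $\bot$ by means of $\land$, $\to$, inquisitive disjunction $\lori$, and $\To$. We put $\neg\phi:=\phi\to\bot$, $\top:=\neg\bot$, $\phi\lor\psi:=\neg(\neg\phi\land\neg\psi)$, $\ibox\phi:=\top\To\phi$ and $\idia\phi:=\neg(\phi\To\bot)$. A \emph{declarative} is a formula in which $\lori$ occurs only in the scope of $\To$. The letters $\alpha,\beta,\gamma$ are reserved for declaratives.

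\paragraph{Semantics.} A \emph{frame} $(W,\Sigma)$ assigns to each $w$ in a nonempty set $W$ a family $\Sigma(w)$ of nonempty subsets of $W$. We write $R[w]=\bigcup\Sigma(w)$, and $wRv$ for $v\in R[w]$. A world is \emph{trivial} if it has no neighborhoods. A \emph{model} is a frame with a valuation. Support at a state $s\subseteq W$ is defined as follows:
\begin{itemize}
\item $s\models p$ iff the valuation makes $p$ true at all worlds in $s$, and $s\models\bot$ iff $s=\emptyset$;
\item $s\models\phi\land\psi$ iff $s$ supports both formulas, and $s\models\phi\lori\psi$ iff it supports at least one;
\item $s\models\phi\to\psi$ iff every $t\subseteq s$ that supports $\phi$ supports $\psi$;
\item $s\models\phi\To\psi$ iff for all $w\in s$, every $t\in\Sigma(w)$ that supports $\phi$ supports $\psi$.
\end{itemize}
Truth at $w$ is support at $\{w\}$, and $|\alpha|$ is the set of worlds where $\alpha$ is true. Support is inherited by subsets, and $s\models\alpha$ iff $s\subseteq|\alpha|$. Each $\phi$ is equivalent to the inquisitive disjunction of a finite set $\R(\phi)$ of declaratives, its \emph{resolutions}; these are Boolean combinations of atoms and modal subformulas of $\phi$. A formula is \emph{valid} on a frame if all states support it under all valuations.

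A \emph{bounded morphism} from $(W,\Sigma)$ to $(W',\Sigma')$ is a map $\pi$ with $\Sigma'(\pi w)=\{\pi[s]\mid s\in\Sigma(w)\}$ for all $w$. If it respects the valuations, then $s$ and $\pi[s]$ support the same formulas. This is an easy induction; for $\to$, note that the subsets of $\pi[s]$ are the images of the subsets of $s$.

\paragraph{Proof system.} The basic system has the intuitionistic axioms, with $\lori$ as disjunction, and the schemata
\begin{gather*}
\neg\neg\alpha\to\alpha,\qquad (\alpha\to\phi\lori\psi)\to(\alpha\to\phi)\lori(\alpha\to\psi),\qquad
(\phi\To\psi)\land(\psi\To\chi)\to(\phi\To\chi),\\
(\phi\To\psi)\land(\phi\To\chi)\to(\phi\To\psi\land\chi),\qquad
(\phi\To\chi)\land(\psi\To\chi)\to(\phi\lori\psi\To\chi).
\end{gather*}
Its rules are modus ponens and the inference from $\phi\to\psi$ to $\phi\To\psi$. Both preserve the property of being supported by all states of a given model. We write $\Phi\vdash\psi$ if $\bigwedge\Phi_0\to\psi$ is derivable for some finite $\Phi_0\subseteq\Phi$.

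\paragraph{Types and profiles.} Let $A=(\alpha_1,\dots,\alpha_k)$ be a list of declaratives. The \emph{$A$-type} of $w$ is $w^A=\{i\mid w\in|\alpha_i|\}$. We put
\[s^A=\{w^A\mid w\in s\},\qquad \nu_A(w)=\{s^A\mid s\in\Sigma(w)\},\]
and call $(w^A,\nu_A(w))$ the \emph{$A$-profile} of $w$. A type $q$ is defined by a conjunction $\hat q$ of formulas $\alpha_i$ and $\neg\alpha_i$. For a nonempty set $H$ of types, the formula $\neg(\bigvee_{q\in H}\hat q\To\Lori_{q\in H}\neg\hat q)$ is true at $w$ iff $H\in\nu_A(w)$. Hence each profile $d$ is defined by a declarative $\hat d$, built schematically from $\alpha_1,\dots,\alpha_k$.

\subsection{The canonical model}

\begin{theorem}[\citealp{C24}, \S6]\label{th:canonical}
There is a model $M^c=(W^c,\Sigma^c,V^c)$, whose worlds are the maximal consistent sets of declaratives, such that:
\begin{enumerate}
\item[(i)] $\alpha$ is true at $x$ iff $\alpha\in x$;
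\item[(ii)] a nonempty $S$ is in $\Sigma^c(x)$ iff $S\models\phi$ implies $S\models\psi$ whenever $(\phi\To\psi)\in x$;
\item[(iii)] $xRy$ iff $\ibox\alpha\in x$ implies $\alpha\in y$, for all $\alpha$;
\item[(iv)] if $\Phi\not\vdash\psi$, some state supports all of $\Phi$ but not $\psi$.
\end{enumerate}
\end{theorem}

\noindent
We view $W^c$ as a Stone space whose clopen sets are the sets $|\alpha|$. A state and its closure have the same $A$-types for every $A$, so they support the same formulas. By (ii), the closure of a neighborhood of $x$ is thus a neighborhood of $x$. Let $N(x)$ be the set of \emph{closed} neighborhoods of $x$. Then $R[x]=\bigcup N(x)$, and this set is closed by (iii).

Let $\K$ be the Vietoris space of nonempty closed subsets of $W^c$. It is compact, and the clopen sets $\{F\mid F^A=H\}$ form a base. For $F\in\K$ we have
\begin{equation}\label{eq:N}
F\in N(x)\iff F^A\in\nu_A(x)\text{ for every list }A.
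\end{equation}
For the direction $\Leftarrow$, verify (ii) by letting $A$ list $\R(\phi)\cup\R(\psi)$. As profiles are definable, (\ref{eq:N}) shows that $\{(x,F)\mid F\in N(x)\}$ is closed in $W^c\times\K$. In particular, each $N(x)$ is compact.

\section{Frame conditions and axioms}\label{sec:axioms}

\begin{figure}[t]
\centering
\begin{tabular}{lll}
Label & Condition & Definition\\ \hline
\cn{Dn} & $\downarrow$-monotonicity & $\emptyset\ne t\subseteq s\in\Sigma(w)\Rightarrow t\in\Sigma(w)$\\
\cn{U} & Finite $\cup$-closure & $s,t\in\Sigma(w)\Rightarrow s\cup t\in\Sigma(w)$\\
\cn{T} & Reflexivity & $wRw$\\
\cn{D} & Non-triviality & $\Sigma(w)\ne\emptyset$\\
\cn{4} & Decreasingness & $wRv\Rightarrow\Sigma(v)\subseteq\Sigma(w)$\\
\cn{5} & Increasingness & $wRv\Rightarrow\Sigma(w)\subseteq\Sigma(v)$\\ \hline
\cn{Up} & $\uparrow$-monotonicity & $s\in\Sigma(w),\ s\subseteq t\subseteq W\Rightarrow t\in\Sigma(w)$\\
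\cn{Cv} & Convexity & $s,s'\in\Sigma(w),\ s\subseteq t\subseteq s'\Rightarrow t\in\Sigma(w)$\\
\cn{I} & Finite $\cap$-closure & $s,t\in\Sigma(w)\Rightarrow s\cap t\in\Sigma(w)$\\
\cn{U^*} & Full $\cup$-closure & $\emptyset\ne\mathcal S\subseteq\Sigma(w)\Rightarrow\bigcup\mathcal S\in\Sigma(w)$\\
\cn{I^*} & Full $\cap$-closure & $\emptyset\ne\mathcal S\subseteq\Sigma(w)\Rightarrow\bigcap\mathcal S\in\Sigma(w)$\\
\cn{Ne} & Nestedness & $s,t\in\Sigma(w)\Rightarrow s\subseteq t$ or $t\subseteq s$\\
\cn{Ce} & Weak centering & $s\in\Sigma(w)\Rightarrow w\in s$
\end{tabular}
\caption{The thirteen conditions. Those below the line were left open by \citet{C24}.}\label{fig:conditions}
\end{figure}

The conditions are listed in Figure~\ref{fig:conditions}. We take the full closure conditions to concern nonempty families. Since neighborhoods are nonempty, \cn I implies that any two neighborhoods of a world overlap. For a set $\Lambda$ of conditions, a \emph{$\Lambda$-frame} is a frame satisfying all of them, and $\Phi\models_\Lambda\psi$ means that in models on $\Lambda$-frames, every state supporting $\Phi$ supports $\psi$.

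\begin{observation}\label{obs}~
\begin{enumerate}
\item[(a)] Under \cn4, the relation $R$ is transitive.
\item[(b)] Under \cn4 and either \cn{Ce} or \cn{Up}, if $wRv$ and $v$ is nontrivial, then $\Sigma(v)=\Sigma(w)$. In the case of \cn{Ce}, $v$ thus belongs to every neighborhood of $w$.
\item[(c)] Under \cn5, if $wRv$, then $R[w]\subseteq R[v]$ and $\Sigma(v')=\Sigma(v)$ for all $v'\in R[v]$.
\item[(d)] Under \cn5 and \cn{Ce}, each world has at most one neighborhood.
\end{enumerate}
\end{observation}

\begin{proof}
Claim (a) is immediate. In (b), $v$ has a neighborhood containing $w$, so \cn4 applies in both directions. In (c), $v\in R[w]\subseteq R[v]\subseteq R[v']$, so \cn5 applies in both directions between $v$ and $v'$. In (d), each $s\in\Sigma(w)$ is a neighborhood of every $v\in R[w]$, so $s=R[w]$.
\end{proof}

\noindent
The class of $\Lambda$-frames does not change if we close $\Lambda$ under the implications
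\[\cn{Dn}\Rightarrow\cn{Cv},\quad \cn{Up}\Rightarrow\cn{Cv},\cn{U^*},\quad \cn{U^*}\Rightarrow\cn U,\quad\cn{I^*}\Rightarrow\cn I,\quad\cn{Ne}\Rightarrow\cn U,\cn I,\quad \cn5+\cn{Ce}\Rightarrow\cn{Ne}.\]
From now on we assume that this has been done. Then $\Lambda$ is of exactly one of four kinds:
\begin{itemize}
\item the \emph{interval kind}, if it contains \cn{Cv} and at least one of $\cn{Dn},\cn U,\cn I$;
\item the \emph{antichain kind}, if it contains \cn{Cv} and none of $\cn{Dn},\cn U,\cn I$;
\item the \emph{plain kind}, if it omits \cn{Cv}, and it contains \cn{Ne} or omits \cn I;
\item the \emph{meet kind}, if it contains \cn I and omits \cn{Cv} and \cn{Ne}.
\end{itemize}
A set of the meet kind is of the \emph{tree kind} if it contains \cn4 and omits \cn5 and \cn{Ce}. It is \emph{exceptional} if, moreover, it contains \cn T and omits \cn U. Before closure, then, there are six exceptional sets: they consist of \cn T, \cn4, one or both of $\cn I,\cn{I^*}$, and possibly \cn D.

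\paragraph{Coherence.} The axioms for the exceptional sets reflect the following fact about frames with \cn T, \cn4 and \cn I. If $v$ lies in a chain of neighborhoods, we can intersect them all with a neighborhood $t$ of $v$ containing $v$, and obtain a longer chain that ends in $t$. This can be repeated indefinitely.

\begin{definition}[Stacks]
Let $Q$ be a set, and $\Delta$ a set of pairs $(q,\nu)$, where $q\in Q$ and $\nu$ is a family of nonempty subsets of $Q$. A \emph{stack} is a sequence $((\nu_0,H_0),\dots,(\nu_n,H_n))$ such that each $\nu_i$ occurs in a pair in $\Delta$ and
\[H_i\in\nu_i,\qquad H_0\subseteq\dots\subseteq H_n,\qquad\nu_0\supseteq\dots\supseteq\nu_n.\]
It is \emph{initial} if $n=0$. A \emph{challenge} to it is a pair $(j,q)$ with $q\in H_j$. A \emph{response} is a stack
\[((\nu_j,H'_j),\dots,(\nu_n,H'_n),(\nu,H'_{n+1}))\]
with $(q,\nu)\in\Delta$, $q\in H'_j$, and $H_i'\subseteq H_i$ for $j\le i\le n$. Every stack is \emph{$0$-good}, and a stack is \emph{$(k+1)$-good} if every challenge to it has a $k$-good response. The set $\Delta$ is \emph{$k$-coherent} if all initial stacks are $k$-good.

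The stacks of a frame $(W,\Sigma)$ are those for $\Delta=\{(w,\Sigma(w))\mid w\in W\}$. The frame is \emph{coherent} if there is a set $\St$ of stacks, containing the initial ones, such that every challenge to a member of $\St$ has a response in $\St$.
\end{definition}

\noindent
Goodness is preserved when we decrease $k$ or enlarge $\Delta$. For $k\ge1$ and $A=(\alpha_1,\dots,\alpha_k)$, consider the schema
\[\ax{Coh}_k\qquad\bigvee_{\Delta}\Big(\ibox\bigvee_{d\in\Delta}\hat d\ \land\ \bigwedge_{d\in\Delta}\neg\ibox\neg\hat d\Big),\]
where $\Delta$ ranges over the $k$-coherent sets for $Q=\wp(\{1,\dots,k\})$. It can be computed from $k$, and it is true at $w$ iff the set $\Delta_A(w)$ of $A$-profiles of worlds in $R[w]$ is $k$-coherent.

\begin{figure}[t]
\centering
\begin{tabular}{lll}
Name & Schema & Included when\\ \hline
\ax{Dn} & $(\phi\To\psi)\to\ibox(\phi\to\psi)$ & $\cn{Dn}\in\Lambda$\\
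\ax{U} & $(\alpha\To\phi\lori\psi)\to(\alpha\To\phi)\lor(\alpha\To\psi)$ & $\cn U\in\Lambda$\\
\ax{T} & $\ibox\alpha\to\alpha$ & $\cn T\in\Lambda$\\
\ax{D} & $\neg\ibox\bot$ & $\cn D\in\Lambda$\\
\ax{4} & $(\phi\To\psi)\to\ibox(\phi\To\psi)$ & $\cn4\in\Lambda$\\
\ax{5} & $\neg(\phi\To\psi)\to\ibox\neg(\phi\To\psi)$ & $\cn5\in\Lambda$\\ \hline
\ax{Ce} & $\idia\alpha\to\alpha$ & $\cn{Ce}\in\Lambda$\\
\ax{Ne} & $(\alpha\To\beta)\lor(\beta\To\alpha)$ & $\cn{Ne}\in\Lambda$\\
\ax{I} & $\idia\alpha\land\idia\beta\to\idia(\alpha\land\beta)$ & $\cn I\in\Lambda$\\
\ax{Tr} & $\ibox\alpha\to\ibox\ibox\alpha$ & $\cn{Up}\in\Lambda$\\
\ax{Glob} & $\alpha\lori(\ibox\alpha\to\ibox\bot)$ & $\cn{Up}\in\Lambda$\\
\ax{Cv} & $\idia\alpha\land(\alpha\To\phi)\to\ibox(\alpha\to\phi)$ & $\cn{Cv}\in\Lambda$, and $\cn U\in\Lambda$ or $\cn I\in\Lambda$\\
\ax{Cv0} & $\idia\neg\ibox\bot\land\idia\alpha\land(\alpha\To\phi)\to\ibox(\alpha\to\phi)$ & $\cn{Cv},\cn{Ce},\cn4\in\Lambda$\\
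\ax{Loc} & $(\alpha\land\gamma\To\beta)\to(\alpha\To(\ibox\gamma\to\beta))$ & tree kind, and $\cn T,\cn U\in\Lambda$\\
$\ax{Coh}_k$ & see the text; one schema for each $k\ge1$ & $\Lambda$ is exceptional
\end{tabular}
\caption{The axioms $\Ax(\Lambda)$. The first six are due to \citet{C24}.}\label{fig:axioms}
\end{figure}

\paragraph{The systems.} Let $\Ax(\Lambda)$ consist of all instances of the schemata selected by Figure~\ref{fig:axioms}, and let $\vdash_\Lambda$ result from adding them to the basic system. The axioms \ax{Ce} and \ax I are the usual axioms T and C of monotone modal logic, and \ax{Ne} corresponds to the comparability principle of \citet{Lewis}. All the axioms in the figure are declaratives, except for \ax{Glob}.

We call the logic of $\Lambda$ \emph{finitely axiomatizable} if the formulas valid on all $\Lambda$-frames are the theorems of an extension of the basic system by finitely many schemata. A schema may contain metavariables both for declaratives and for arbitrary formulas.

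\begin{theorem}[Main theorem]\label{th:main}
Let $\Lambda$ be any set of conditions from Figure~\ref{fig:conditions}.
\begin{enumerate}
\item For all $\Phi$ and $\psi$: $\Phi\models_\Lambda\psi\iff\Phi\vdash_\Lambda\psi$.
\item The logic of $\Lambda$ is finitely axiomatizable iff $\Lambda$ is not exceptional.
\item A formula that fails on some $\Lambda$-frame fails on a finite one, and validity on $\Lambda$-frames is decidable.
\end{enumerate}
\end{theorem}

\noindent
Since \cn{U^*} and \cn{I^*} have no axioms of their own, it follows that the finite and the full closure conditions yield the same consequence relation in every combination. We begin with soundness.

\begin{proposition}[Soundness]\label{prop:sound}
All formulas in $\Ax(\Lambda)$ are valid on all $\Lambda$-frames.
\end{proposition}

\begin{proof}
The first six axioms, \ax{Ce} and \ax{Ne} follow directly from the corresponding conditions. For \ax I it is enough that
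\begin{itemize}
\item[\cn{Dir}:] the intersection of any two neighborhoods of $w$ includes a neighborhood of $w$.
\end{itemize}
Assume \cn{Up}. If $\alpha$ is true at all worlds, so is $\ibox\alpha$, and both \ax{Tr} and \ax{Glob} hold. Otherwise $\ibox\alpha$ is true only at trivial worlds, and again both hold.

For \ax{Cv} it is enough that
\begin{itemize}
\item[\cn{Abs}:] if $s,s'\in\Sigma(w)$ and $t\subseteq s'$, there is $s''\in\Sigma(w)$ with $t\subseteq s''\subseteq s\cup t$.
\end{itemize}
Indeed, if $s$ and $t$ support $\alpha$, so does $s''$; given $\alpha\To\phi$, $s''$ and hence $t$ support $\phi$. In a convex frame, \cn U gives \cn{Abs} with $s''=s\cup t$, and \cn I gives it with $s''=(s\cap s')\cup t$. For \ax{Cv0}, suppose that $w$ has a neighborhood consisting of nontrivial worlds. By Observation~\ref{obs}(b) it is the least neighborhood of $w$. By convexity, $\Sigma(w)$ is then closed under intersections, so \cn{Abs} holds at $w$.

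Finally, assume \cn T, \cn4 and \cn I, and choose for each $v$ some $t_v\in\Sigma(v)$ containing $v$. For \ax{Loc}, let $\alpha\land\gamma\To\beta$ be true at $w$, let $s\in\Sigma(w)$ support $\alpha$, and let $\ibox\gamma$ be true at $v\in s$. Then $s\cap t_v$ is a neighborhood of $w$ supporting $\alpha\land\gamma$, so $\beta$ is true at $v$.

For $\ax{Coh}_k$, consider the stacks $((\Sigma(v_i),s_i))_{i\le n}$ of the frame with all $v_i\in R[w]$. Their images $((\nu_A(v_i),s_i^A))_{i\le n}$ are stacks for $\Delta_A(w)$, and include all the initial ones. Given a challenge $(j,q)$ to such an image, pick $v\in s_j$ of type $q$. Then $wRv$, and $\Sigma(v)\subseteq\Sigma(v_n)$ because $v\in s_n$. So
\[((\Sigma(v_j),s_j\cap t_v),\dots,(\Sigma(v_n),s_n\cap t_v),(\Sigma(v),t_v))\]
is a stack of the same sort, and its image is a response. By induction, all the images are $k$-good for every $k$.
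\end{proof}

\section{Canonical spaces}\label{sec:spaces}

A \emph{subspace} is a nonempty closed set $X\subseteq W^c$ with $R[x]\subseteq X$ for all $x\in X$. We regard it as a frame $(X,N)$. It is a \emph{$\Lambda$-space} if, as a state, it supports $\Ax(\Lambda)$.

\begin{lemma}\label{lem:force}
Let $X$ be a subspace and $x\in X$. In (a)--(e), assume that $X$ supports all instances of the axiom in question.
\begin{enumerate}
\item[(a)] Given \ax T, \ax D, \ax4, \ax5, \ax{Ce} or \ax{Ne}, the frame $(X,N)$ satisfies the condition of the same name.
\item[(b)] Given \ax U, $N(x)$ contains the closure of the union of any nonempty subfamily. In particular, it contains $R[x]$ if $x$ is nontrivial.
\item[(c)] Given \ax{Ne}, $N(x)$ contains the intersection of any nonempty subfamily.
\item[(d)] Given \ax I, $N(x)$ is empty or has a least element.
\item[(e)] Given \ax{Dn}, $N(x)$ contains all nonempty closed subsets of its members.
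\item[(f)] If all instances of \ax{Cv} are true at $x$, then $N(x)$ contains every closed set lying between two of its members.
\item[(g)] If a state $S$ supports all instances of \ax{Glob} and $x\in S$ is nontrivial, then $S\subseteq R[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Theorem~\ref{th:canonical} throughout.

(a) The case of \ax D is immediate, and that of \ax T follows from (iii). If $xRy$, then \ax4 ensures that every formula $\phi\To\psi$ in $x$ is in $y$, and \ax5 ensures the converse; now apply (ii). If $x\notin F\in N(x)$, a clopen $|\alpha|\supseteq F$ that omits $x$ refutes \ax{Ce}. If $F,G\in N(x)$ are incomparable, choose $|\alpha|$ including $F$ but not $G$, and $|\beta|$ including $G$ but not $F$; these refute \ax{Ne}.

(b) Let $F,G\in N(x)$ and $(\phi\To\psi)\in x$, and let $F\cup G$ support $\phi$, hence some $\alpha\in\R(\phi)$. Then $\alpha\To\Lori\R(\psi)$ is true at $x$, so by \ax U, $\alpha\To\beta$ is true at $x$ for some $\beta\in\R(\psi)$. Thus $F\cup G$ supports $\beta$, and so $\psi$. This gives finite unions. For each $A$, the closure of an arbitrary union has the same $A$-types as some finite subunion, so (\ref{eq:N}) applies.

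(c) By compactness, the intersection of a chain in $\K$ is nonempty and has, for each $A$, the same $A$-types as some member of the chain. Again (\ref{eq:N}) applies.

(d) Let $x$ be nontrivial. The sets $\{F\in N(x)\mid F\subseteq|\alpha|\}$ with $\idia\alpha\in x$ are closed and, by \ax I, have the finite intersection property. A common element is included in every clopen superset of any $G\in N(x)$, hence in $G$.

(e) If $(\phi\To\psi)\in x$, every member of $N(x)$ supports $\phi\to\psi$. So its nonempty subsets pass the test in (ii).

(f) Let $F\subseteq G\subseteq F'$ with $F,F'\in N(x)$, let $(\phi\To\psi)\in x$, and let $G$ support $\alpha\in\R(\phi)$. Then $\idia\alpha$ and $\alpha\To\psi$ are true at $x$. By \ax{Cv}, $F'\models\alpha\to\psi$, so $G\models\psi$.

(g) If $\ibox\alpha\in x$, then $S\not\models\ibox\alpha\to\ibox\bot$, so $S\models\alpha$. Now apply (iii).
\end{proof}

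\begin{lemma}\label{lem:coherent}
If $\Lambda$ is of the tree kind and contains \cn T, every $\Lambda$-space $X$ is coherent.
\end{lemma}

\begin{proof}
Suppose first that $\cn U\in\Lambda$. Let $y\in F\in N(x)$. Whenever $F\models\alpha$ and $\beta,\ibox\gamma\in y$, the formula $\alpha\To(\ibox\gamma\to\neg\beta)$ is false at $x$. By \ax{Loc}, some member of $N(x)$ is included in $|\alpha\land\gamma|$ and meets $|\beta|$. The admissible triples $(\alpha,\beta,\gamma)$ are closed under componentwise conjunction, so compactness yields $G_y\in N(x)$ with $y\in G_y\subseteq F\cap R[y]$. For $z\in F$, transitivity shows that the closed set $F\cap R[z]$ is the union of the sets $G_y$ for $y\in F\cap R[z]$. It contains $z$, so it is in $N(x)$ by Lemma~\ref{lem:force}(b). Therefore any challenge $(j,z)$ to any stack is answered by $H_i'=H_i\cap R[z]$ and $H'_{n+1}=R[z]$.

Now let $\Lambda$ be exceptional. Enumerate the declaratives, and write $x^k$, $F^k$, $\nu^k(x)$ for the data relative to the list of the first $k$. Let $\Delta_k$ be the set of profiles, for this list, of points of $X$. A stack $\sigma=((N(x_i),H_i))_{i\le n}$ has an image $\sigma^k=((\nu^k(x_i),H_i^k))_{i\le n}$, which is a stack for $\Delta_k$. Let $\St$ consist of the stacks $\sigma$ such that $\sigma^k$ is $k$-good for every $k\geq1$. It contains each initial stack $((N(x),F))$, because $xRx$ and $\ax{Coh}_k$ is true at $x$.

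Forgetting the last formula of the list maps $\Delta_{k+1}$ onto $\Delta_k$ and responses to responses, and every challenge to the projection of a stack comes from a challenge to that stack. So this projection preserves $m$-goodness for each $m$.

Let $(j,z)$ be a challenge to $\sigma\in\St$. Let $Y_k$ be the set of tuples $(y,G_j,\dots,G_{n+1})$ such that $y\in X$, $y^k=z^k$, $G_i\in N(x_i)$ for $i\le n$, $G_{n+1}\in N(y)$, and
\[((\nu^k(x_j),G_j^k),\dots,(\nu^k(x_n),G_n^k),(\nu^k(y),G_{n+1}^k))\]
is a $k$-good response to the challenge $(j,z^k)$ to $\sigma^k$. To see that $Y_k\neq\emptyset$, answer $(j,z^{k+1})$ against $\sigma^{k+1}$, project, and choose points and neighborhoods realizing the result. The sets $Y_k$ are closed and decreasing, so they have a common element. For this element we have $y=z$, $z\in G_j\subseteq\dots\subseteq G_{n+1}$ and $G_i\subseteq H_i$, since the sets are closed and these relations hold between all their images. Also $N(z)\subseteq N(x_n)$ by \cn4. So we have a response in $\St$.
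\end{proof}

\begin{lemma}\label{lem:space}
If $\Phi\not\vdash_\Lambda\psi$, then some $\Lambda$-space includes a state supporting $\Phi$ but not $\psi$.
\end{lemma}

\begin{proof}
The formulas in $\Xi=\{\ibox^n\chi\mid\chi\in\Ax(\Lambda),\,n\ge0\}$ are theorems of $\vdash_\Lambda$, so $\Phi\cup\Xi\not\vdash\psi$. Take a closed state $S$ supporting $\Phi\cup\Xi$ but not $\psi$; it is nonempty. The set $X_0$ of points where all declaratives in $\Xi$ are true is a subspace including $S$. If $\cn{Up}\notin\Lambda$, it is a $\Lambda$-space.

Suppose $\cn{Up}\in\Lambda$. If all points of $S$ are trivial, $S$ itself is a $\Lambda$-space. Otherwise pick a nontrivial $x\in S$ and let $X=R[x]\subseteq X_0$. This is a subspace by \ax{Tr}, and it includes $S$ by Lemma~\ref{lem:force}(g). As $\cn U\in\Lambda$, Lemma~\ref{lem:force}(b) gives $X\in N(x)$. Since $\ibox\chi\in x$ for every $\chi\in\Ax(\Lambda)$, $X$ is a $\Lambda$-space.
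\end{proof}

\section{Completeness}\label{sec:completeness}

A $\Lambda$-space need not be a $\Lambda$-frame. We say that a frame $(W,\Sigma)$ \emph{covers} a subspace $X$ if there is a surjection $\pi:W\to X$ such that, for each $w$, the closures of the sets $\pi[s]$ with $s\in\Sigma(w)$ are exactly the members of $N(\pi w)$. If we pull back the canonical valuation, then $s$ supports the same formulas as $\pi[s]$ does in $M^c$. The induction is the same as for bounded morphisms, since taking closures does not affect support. In view of Proposition~\ref{prop:sound} and Lemma~\ref{lem:space}, part 1 of the main theorem thus reduces to the following result.

\begin{theorem}[Representation]\label{th:rep}
Every $\Lambda$-space $X$ is covered by a $\Lambda$-frame, which can be taken finite if $X$ is finite.
\end{theorem}

\noindent
We consider the four kinds in turn. Condition \cn D always passes to a cover, so we do not mention it again.

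\subsection{The interval and plain kinds}

In both cases we keep $W=X$ and let $\pi$ be the identity. We enlarge $N(x)$ to $\Sigma(x)$ by a monotone operation that changes neither the union nor the intersection of the family. So $\cn T,\cn4,\cn5$ and \cn{Ce}, when they are in $\Lambda$, carry over from Lemma~\ref{lem:force}(a).

\paragraph{The interval kind.} Let $\Sigma(x)$ be the \emph{convex hull} of $N(x)$, consisting of all $t$ with $F\subseteq t\subseteq G$ for some $F,G\in N(x)$. This is a cover by Lemma~\ref{lem:force}(e) or (f), and it is convex. Let $x$ be nontrivial.
\begin{itemize}
\item If $\cn{Dn}\in\Lambda$, all singletons within $R[x]$ are in $N(x)$, so the hull satisfies \cn{Dn}.
\item If $\cn U\in\Lambda$, the hull has a greatest element $R[x]$, so it satisfies \cn{U^*}. If $\cn{Up}\in\Lambda$, this element is $X$ by Lemma~\ref{lem:force}(g), so the hull satisfies \cn{Up}.
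\item If $\cn I\in\Lambda$, the hull has a least element, so it satisfies \cn{I^*}.
\item If $\cn{Ne}\in\Lambda$ and $F\subsetneq G$ in $N(x)$, then $G\setminus F$ is a singleton. Otherwise, adding two different points to $F$ would give incomparable members of $N(x)$. So the hull is the chain $N(x)$ itself.
\end{itemize}

\paragraph{The plain kind.} If $\cn U\notin\Lambda$, then $\Lambda\subseteq\{\cn T,\cn D,\cn4,\cn5,\cn{Ce}\}$ and we take $\Sigma=N$. Otherwise let $\Sigma(x)$ consist of the unions of nonempty subfamilies of $N(x)$. This is a cover by Lemma~\ref{lem:force}(b), and it satisfies \cn{U^*}.

It remains to verify \cn{Ne} and \cn{I^*} when $\cn{Ne}\in\Lambda$. If $s,t\in\Sigma(x)$ and $s\not\subseteq t$, then some $F\in N(x)$ is included in $s$ but not in $t$. As $N(x)$ is a chain, $t\subseteq F\subseteq s$. Thus $\Sigma(x)$ is a chain, and a member of $N(x)$ lies between any two distinct members of it. Consequently, if a nonempty subfamily of $\Sigma(x)$ has no least element, its intersection is an intersection of members of $N(x)$, and Lemma~\ref{lem:force}(c) applies.

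\subsection{The antichain kind}

Here $\Lambda\subseteq\{\cn{Cv},\cn T,\cn D,\cn4,\cn5,\cn{Ce}\}$, and \cn5 and \cn{Ce} are not both present. We make copies of worlds so that neighborhoods become incomparable, whenever this is possible. In each case $\pi$ is the obvious projection.

Let $K$ be the set of functions $k:\wp(X)\to\{0,1\}$. The sets $K_{F,i}=\{k\mid k(F)=i\}$ are pairwise incomparable. If $\cn{Ce}\notin\Lambda$, put $W=X\times K$ and
\[\Sigma(x,k)=\{F\times K_{F,i}\mid F\in N(x),\ i\in\{0,1\}\}.\]
This family is an antichain, hence convex, and $\cn T,\cn4,\cn5$ are inherited from $X$. If $\cn{Ce}\in\Lambda$ and $\cn4\notin\Lambda$, keep only the sets with $i=k(F)$. Each of them contains $(x,k)$, so \cn{Ce} holds, and \cn T is inherited.

Finally, let $\cn{Ce},\cn4\in\Lambda$. For nontrivial $x$, let $C_x$ be the set of nontrivial points in $R[x]$. By Observation~\ref{obs}(b), $x\in C_x\subseteq\bigcap N(x)$, and $N(y)=N(x)$ for all $y\in C_x$. Let $W$ be $X$ together with a new trivial world $(y,F)$ for each trivial $y\in X$ and each $F\subseteq X$. Trivial points of $X$ remain trivial. If $C_x\in N(x)$, then by \ax{Cv0} all instances of \ax{Cv} are true at $x$, and we let $\Sigma(x)$ be the convex hull of $N(x)$, using Lemma~\ref{lem:force}(f). Otherwise every $F\in N(x)$ properly includes $C_x$, and we take the antichain
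\[\Sigma(x)=\{C_x\cup((F\setminus C_x)\times\{F\})\mid F\in N(x)\}.\]
This is a convex cover with \cn{Ce}. It satisfies \cn4, because $\Sigma(x)$ depends only on $N(x)$ and the nontrivial successors of $x$ are those in $C_x$. If $\cn T\in\Lambda$ there are no trivial worlds, so \cn T follows from \cn{Ce}.

\subsection{The meet kind}

The construction for this kind uses no topology, and we state it for arbitrary frames.

\begin{proposition}\label{prop:meet}
Let $\Lambda$ be of the meet kind and $\Lambda_0=\Lambda\cap\{\cn T,\cn D,\cn4,\cn5,\cn{Ce}\}$. Let $(X,N)$ be a $\Lambda_0$-frame in which each nonempty $N(x)$ has a least element $u(x)$. If $\Lambda$ is of the tree kind and contains \cn T, assume also that $(X,N)$ is coherent. Then there is a bounded morphism $\pi$ onto $(X,N)$ from a frame that satisfies $\Lambda_0$ and \cn{I^*}, and that is finite if $X$ is.
\end{proposition}

\noindent
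This completes the proof of Theorem~\ref{th:rep}. A $\Lambda$-space meets the hypotheses by Lemmas~\ref{lem:force} and~\ref{lem:coherent}. If $\cn U\in\Lambda$, we close each resulting family $\Sigma(w)$ under unions of nonempty subfamilies. This gives a cover by Lemma~\ref{lem:force}(b) and preserves $\Lambda_0$. It also preserves \cn{I^*}, because an intersection of unions is a union of intersections.

\begin{proof}[Proof of Proposition~\ref{prop:meet}]
Recall that \cn5 and \cn{Ce} are not both in $\Lambda$. There are three cases.

\medskip\noindent\textbf{Case 1: $\cn4,\cn5\notin\Lambda$, or $\cn4,\cn{Ce}\in\Lambda$.} Let $K=\wp(X)$, $W=X\times K$, and
\[\Sigma(x,k)=\{(u(x)\times K)\cup(F\times\{\rho_{x,k}(F)\})\mid F\in N(x)\},\]
where $\rho_{x,k}$ is a permutation of $K$. Two distinct members intersect in $u(x)\times K$, which is the member for $F=u(x)$. So \cn{I^*} holds, and \cn{Ce} is inherited. If $\cn{Ce}\in\Lambda$, take all permutations to be the identity. Then \cn T is inherited, and so is \cn4 by Observation~\ref{obs}(b). If $\cn{Ce}\notin\Lambda$ and $\cn T\in\Lambda$, choose $\rho_{x,k}$ so that it sends some $F\in N(x)$ containing $x$ to $k$.

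\medskip
In the other two cases, it suffices to construct for each $x\in X$ a suitable frame whose image contains $x$, and to take the disjoint union. For trivial $x$, one trivial world will do, so let $x$ be nontrivial. A \emph{fresh copy} of $F\subseteq X$ is a set of new worlds that $\pi$ maps bijectively onto $F$.

\medskip\noindent\textbf{Case 2: $\cn5\in\Lambda$.} By Observation~\ref{obs}(c), there is a family $N^*\supseteq N(x)$ such that $N(y)=N^*$ for all $y\in\bigcup N^*$. Take fresh copies $E$ of the least element of $N^*$ and $E'$ of $u(x)$. Take a fresh copy $F^\circ$ of each $F\in N^*$, and a further one $F^\bullet$ of each $F\in N(x)$. Put
\[\mathcal S'=\{E\cup E'\}\cup\{E\cup E'\cup F^\bullet\mid F\in N(x)\},\qquad
\mathcal S=\mathcal S'\cup\{E\}\cup\{E\cup F^\circ\mid F\in N^*\}.\]
Both families are closed under intersections, and their images are $N(x)$ and $N^*$ respectively. Give every world in $\bigcup\mathcal S$ the family $\mathcal S$. If $xRx$, then $x$ already has a copy. Otherwise add one, with the family $\mathcal S$ if $N(x)=N^*$ and $\mathcal S'$ if not. Then \cn5 holds. If $\cn T\in\Lambda$, no world was added, so \cn T holds. If $\cn4\in\Lambda$, then $N(x)=N^*$, so \cn4 holds.

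\medskip\noindent\textbf{Case 3: $\Lambda$ is of the tree kind.} We use two facts about $(X,N)$.
\begin{itemize}
\item[(F1)] If $yRz$ and $z$ is nontrivial, then $u(y)\subseteq u(z)$. This holds because $u(z)\in N(y)$.
\item[(F2)] Let $c\in u(y)$ be nontrivial. Every nontrivial $z\in\{y\}\cup R[y]$ has $c\in u(z)$ by (F1), hence $N(c)\subseteq N(z)$ and $u(z)\subseteq u(c)$. In particular, $N(z)=N(c)$ for every nontrivial $z\in R[c]$.
\end{itemize}

\noindent\emph{Step 1: the tree.} We build a tree of \emph{real} and \emph{auxiliary} nodes, ordered so that the root is least. Each node $p$ has a label $\pi p\in X$ and a marker $\ell(p)\le p$. Some nodes $p$ \emph{carry} a stack, with one entry $(N(\pi a),H_p(a))$ for each node $a$ in the interval $[\ell(p),p]$. A real node $c$ with parent $p$ is \emph{terminal} if $N(\pi c)=\emptyset$ or $N(\pi c)=N(\pi p)$. Terminal nodes have no children and carry nothing. All other nodes are \emph{inner}. If $\cn T\in\Lambda$, fix a set $\St$ witnessing coherence.
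\begin{itemize}
\item The root is real, has label $x$, and is its own marker. If $\cn T\in\Lambda$ it carries an initial stack $((N(x),F))$ with $x\in F$; otherwise it carries nothing.
\item An inner real node $p$ has, for each $F\in N(\pi p)$, an auxiliary child $v$ with $\pi v=\pi p$ and $\ell(v)=v$, which carries $((N(\pi p),F))$.
\item A node $p$ that carries a stack has, for each $a\in[\ell(p),p]$ and $z\in H_p(a)$, a real child $c$ with $\pi c=z$ and $\ell(c)=a$. If $\cn T\in\Lambda$ and $c$ is inner, then $c$ carries a response in $\St$ to the challenge $z$ at the entry for $a$. Otherwise $c$ carries nothing.
\end{itemize}
Markers weakly increase along branches. The label of a real child lies in $H_p(p)\in N(\pi p)$, so successive labels are equal or $R$-related. Hence $N(\pi p)$ weakly decreases along a branch, and strictly decreases from one inner real node to the next. In particular, the tree is finite if $X$ is.

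For $p$ carrying a stack and $a\in[\ell(p),p]$, let
\[n(p,a)=\{q\ge p\mid q\text{ is real and }\ell(q)\le a\}.\]
We claim that $\pi[n(p,a)]=H_p(a)$. The children of $p$ give the inclusion $\supseteq$. Conversely, let $q\in n(p,a)$. If $q=p$, then $\pi p\in H_p(\ell(p))\subseteq H_p(a)$. If $q>p$, every $r$ with $p<r\le q$ has $\ell(r)\le a<r$, and so is real. Hence the stacks from $p$ up to the parent $r$ of $q$ are successive responses, and $\pi q\in H_r(\ell(q))\subseteq H_r(a)\subseteq H_p(a)$.

Also, $n(p,a)\cap n(p',a')$ is empty if $p$ and $p'$ are incomparable. If $p\le p'$, it equals $n(p',\min(a,a'))$ when $\ell(p')\le\min(a,a')$, and is empty otherwise.

\medskip\noindent\emph{Step 2: kernels.} For each inner real node $b$, take a fresh copy $E(b)$ of $u(\pi b)$. For inner $a$, let $\ker(a)$ be the union of the sets $E(b)$ with $b\le a$. Then $\pi[\ker(a)]=u(\pi a)$ by (F1), and $\ker(a)\cap\ker(a')=\ker(a\wedge a')$, where $\wedge$ is the meet in the tree. The sets \emph{owned} by $a$ are $\ker(a)$ and all sets $\ker(a)\cup n(p,a)$. Their images lie in $N(\pi a)$. By Step 1, a set owned by $a$ and a set owned by $a'$ intersect in a set owned by $a\wedge a'$.

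\medskip\noindent\emph{Step 3: final clusters.} Nontrivial worlds in the kernels need neighborhoods too. Call an inner real node $b$ a \emph{gate} if it is the first on its branch such that $u(\pi b)$ contains a nontrivial point, and choose such a point $c_b$. Distinct gates are incomparable. Let $K_b$ be the union of a fresh copy of $u(c_b)$ and of all sets $\ker(a)$ with $a\ge b$. Taking further fresh copies $F^\circ$, put
\[\Theta_b=\{K_b\}\cup\{K_b\cup F^\circ\mid F\in N(c_b)\}.\]
By (F2), $\pi[K_b]=u(c_b)$, so the image of $\Theta_b$ is $N(c_b)$. Call the worlds introduced in Steps 2 and 3 \emph{outer}. An outer world $v$ with $\pi v$ nontrivial lies in $\bigcup\Theta_b$ for exactly one gate $b$; if $v\in E(b')$, this is the gate $b\le b'$. By (F2), $N(\pi v)=N(c_b)$.

\medskip\noindent\emph{Step 4: the frame.} The worlds are the real nodes and the outer worlds. If $\pi w$ is trivial, let $\Sigma(w)=\emptyset$. Otherwise:
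\begin{itemize}
\item if $w$ is outer and lies in $\bigcup\Theta_b$, let $\Sigma(w)=\Theta_b$;
\item if $w$ is an inner real node, let $\Sigma(w)$ consist of the sets owned by nodes $a\ge w$ and the members of $\Theta_b$ for gates $b$ comparable with $w$;
\item if $w$ is terminal, let $\Sigma(w)=\Sigma(w^-)$, where $w^-$ is the last real node before $w$. Note that $N(\pi w)=N(\pi w^-)$.
\end{itemize}
The frame is finite if $X$ is. The requirement of being a bounded morphism, and conditions \cn{I^*} and \cn4, clearly hold at outer worlds. At terminal nodes they follow from the case of inner nodes. So let $w$ be an inner real node.

\emph{Bounded morphism.} The image of a set owned by $a\geq w$ lies in $N(\pi a)\subseteq N(\pi w)$. If the gate $b$ is comparable with $w$, then $N(c_b)\subseteq N(\pi w)$, by transitivity when $w\le b$ and by (F2) when $b<w$. Conversely, each $F\in N(\pi w)$ is the image of $\ker(v)\cup n(v,v)$ for an auxiliary child $v$ of $w$.

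\emph{Condition \cn{I^*}.} First take two members of $\Sigma(w)$. The case of two owned sets was covered in Step 2, and distinct members of $\Theta_b$ intersect in $K_b$. Members of $\Theta_b$ and $\Theta_{b'}$ with $b\ne b'$ intersect in $\ker(b\wedge b')$; here $w\le b,b'$, since $b$ and $b'$ are incomparable. A member of $\Theta_b$ and a set owned by $a\ge w$ intersect in $\ker(a)$ if $a\ge b$. Otherwise they intersect in $\ker(a\wedge b)$, and $w\le b$. In every case the result is in $\Sigma(w)$.

Now take any nonempty subfamily. If it lies within one $\Theta_b$, we are done. Otherwise some member, or the intersection of two members, is an owned set. Intersecting all members with it, we may assume that they are all owned, by nodes $a_i\ge w$. If no real node belongs to all of them, their intersection is $\ker(\bigwedge_i a_i)$. If some node $q$ does, they all have the form $\ker(a)\cup n(p,a)$ with $a\le p\le q$, so there are only finitely many.

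\emph{Condition \cn4.} Let $v\in R[w]$ be nontrivial. If $v$ is an inner node, then $w\le v$; if it is terminal, then $w\le v^-$. Either way $\Sigma(v)\subseteq\Sigma(w)$. If $v$ is outer, then either $v\in\bigcup\Theta_b$ for a gate $b$ comparable with $w$, or $v\in\ker(a)$ with $a\ge w$. In the latter case the gate $b$ of $v$ satisfies $b\le a$, so it is again comparable with $w$. Hence $\Sigma(v)=\Theta_b\subseteq\Sigma(w)$.

\emph{Condition \cn T.} If $\cn T\in\Lambda$, no world is trivial. An inner real node $q$ lies in $n(q,q)$. A terminal node $q$ with parent $p$ lies in $n(p,p)$, and $p\ge q^-$. An outer world lies in a member of its own family $\Theta_b$.
\end{proof}

\section{Failure of finite axiomatizability}\label{sec:nfa}

If $\Lambda$ is not exceptional, $\Ax(\Lambda)$ is given by finitely many schemata. In this section $\Lambda$ is exceptional, and we show that no finite set of schemata is complete. We construct incoherent frames that become coherent as soon as two consecutive worlds in a long chain are given the same neighborhoods. A short schema cannot tell all the consecutive worlds apart, even if its metavariables stand for questions.

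Fix $n\ge1$. The worlds are $x_0,\dots,x_n$, a world $z$, and the elements of $Z=\{e,g,a_0,\dots,a_n\}$. Define
\begin{align*}
B(t,l)&=\{x_t,\dots,x_n,z,e,a_0,\dots,a_l\} &&(0\le l\le t\le n),\\
G(t,l)&=\{x_t,\dots,x_n,z,e,g,a_0,\dots,a_{l-2}\} &&(2\le l\le t\le n),
\end{align*}
and $P_0=\{z,e,a_0\}$, $P_1=\{z,e,a_1\}$, $P_g=\{z,e,a_0,g\}$. Let $\mu_Z=\{H\subseteq Z\mid e\in H\}$ and $\mu_z=\mu_Z\cup\{P_1,P_g\}$. For $0\le j\le n$, let $\mu_j$ consist of the members of $\mu_z$, the sets $B(t,l)$ and $G(t,l)$ with $l\ge j$, and, if $j<n$, the set $P_0$.

The frame $\mathfrak F_n$ assigns $\mu_Z$ to the worlds in $Z$, $\mu_z$ to $z$, and $\mu_j$ to $x_j$. For $i<n$, the frame $\mathfrak F_{n,i}$ differs only in assigning $\mu_i$ to $x_{i+1}$. All these frames satisfy \cn T and \cn4, and $\{e\}$ is the least neighborhood of every world.

\begin{lemma}\label{lem:bad}
In $\mathfrak F_n$, the initial stack $((\mu_0,B(0,0)))$ is not $(n+1)$-good.
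\end{lemma}

\begin{proof}
Issue the challenges $(0,x_1),\dots,(0,x_n)$ in order. We claim that after $t$ rounds the stack must be $((\mu_l,B(t,l)))_{l\le t}$. Suppose this holds for $t<n$, and consider a response to $(0,x_{t+1})$. Its last set is in $\mu_{t+1}$ and contains $x_{t+1}$, so it is $B(t+1,t+1)$ or $G(t+1,t+1)$. For $l\le t$, the set $H'_l$ therefore contains $x_{t+1}$ but not $x_t$. Since it is in $\mu_l$ and is included in $B(t,l)$, it equals $B(t+1,l)$. So the last set contains $a_t$, and must be $B(t+1,t+1)$.

Finally, issue $(0,z)$. The last set of a response is in $\mu_z$, so all its sets are among $P_0,P_1,P_g$. From $H_0'\subseteq B(n,0)$ we get $H'_0=P_0$. Then $H'_n$ is a superset of $P_0$ in $\mu_n$, so $H'_n=P_g$. But $P_g\not\subseteq B(n,n)$.
\end{proof}

\begin{lemma}\label{lem:good}
Each $\mathfrak F_{n,i}$ is coherent.
\end{lemma}

\begin{proof}
Let $\St$ consist of the stacks of the following four sorts, which include all the initial stacks:
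\begin{enumerate}
\item all sets are subsets of $Z$;
\item all sets are among $P_0,P_1,P_g$;
\item for some $t$, all sets have the form $B(t,l)$ with $l\ge1$;
\item for some $t$, each set has the form $G(t,l)$, or the form $B(t,l)$ with $l\le i$.
\end{enumerate}
Given a challenge $(j,y)$, discard the entries before the $j$th. We say how to shrink the remaining sets and which set to append. The families in the response decrease automatically, by \cn4.

If $y\in Z$, replace all sets by $\{e,y\}$ and append $\{e,y\}$. The result is of sort 1.

Let $y=z$. For sort 2, keep the sets, and append $P_1$ if the last set is $P_1$, and $P_g$ otherwise. For sort 3, replace all sets by $P_1$ and append $P_1$. For sort 4, replace the $B$-sets by $P_0$ and the $G$-sets by $P_g$, and append $P_g$. This is legitimate: the $B$-sets precede the $G$-sets, and $B(t,l)\in\mu_m$ implies $m\le l\le i<n$, so $P_0\in\mu_m$. The result is of sort 2.

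Let $y=x_r$, so that the stack is of sort 3 or 4 and $r\ge t$. Replace $t$ by $r$ in all sets. For sort 3, append $B(r,r)$. For sort 4, append $G(r,r)$ if the last set is a $G$-set or $r\ge i+2$; it includes the last set in either case. Otherwise $r\le i+1$, so $x_r$ has the family $\mu_{\min(r,i)}$, and we append $B(r,\min(r,i))$. The sort is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 2]
Suppose that finitely many schemata axiomatize the logic of $\Lambda$. Choose $n$ greater than the number of occurrences of $\To$ in each of them. Let $M$ be a model on $\mathfrak F_n$ in which the atoms $p_1,\dots,p_k$ distinguish all worlds, where $k\geq n+1$. Since $R[x_0]$ contains all worlds, Lemma~\ref{lem:bad} shows that the instance of $\ax{Coh}_k$ for these atoms is false at $x_0$. But this instance is valid on all $\Lambda$-frames. We get a contradiction by showing that every instance of our schemata, and hence every theorem, is supported by all states of $M$.

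Take an instance. Each set of worlds of $M$ is defined by a declarative without modalities. Using resolutions, we can thus replace the value of each metavariable by a formula without modalities that is supported by the same states of $M$, and that is a declarative if the original is. This yields an instance $\theta$ that is supported by the same states as the given one and has fewer than $n$ modal subformulas.

As $\mu_0\supseteq\dots\supseteq\mu_n$, each modal subformula changes its truth value at most once along $x_0,\dots,x_n$. So for some $i<n$, the worlds $x_i$ and $x_{i+1}$ agree on all of them. Let $M'$ be the model on $\mathfrak F_{n,i}$ with the same valuation. By induction, each subformula of $\theta$ is supported by the same states in $M$ and $M'$: the only change is at $x_{i+1}$, where a modal subformula receives in $M'$ the value that it has at $x_i$ in $M$.

By Lemma~\ref{lem:good} and Proposition~\ref{prop:meet}, $\mathfrak F_{n,i}$ is the image of a $\Lambda$-frame under a bounded morphism. Since $\theta$ is valid on $\Lambda$-frames, all states of $M'$ support it, and therefore so do all states of $M$.
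\end{proof}

\section{The finite model property}\label{sec:fmp}

Fix a formula $\theta$ that fails on some $\Lambda$-frame, and let $A$ list its atoms and modal subformulas. Call a frame \emph{shallow} if there is a bounded function $h:W\to\mathbb N$ such that $wRv$ implies either $h(v)<h(w)$, or $h(v)=h(w)$ and $\Sigma(v)=\Sigma(w)$.

\begin{lemma}\label{lem:finite}
If $\theta$ fails on a finite or shallow frame that validates $\Ax(\Lambda)$, it fails on a finite $\Lambda$-frame.
\end{lemma}

\begin{proof}
Take a countermodel in which the atoms not in $\theta$ are false everywhere, and write $V(w)$ for the set of atoms true at $w$. If the frame is shallow, define by recursion on $h$
\[c(w)=\big(h(w),V(w),\{c_w[s]\mid s\in\Sigma(w)\}\big),\]
where $c_w(v)=c(v)$ if $h(v)<h(w)$, and $c_w(v)=V(v)$ otherwise. The function $c$ takes finitely many values. If $wRv$ and $h(v)=h(w)$, then $c(v)$ is obtained from $c(w)$ by replacing $V(w)$ with $V(v)$. So $c(w)$ determines $\{c[s]\mid s\in\Sigma(w)\}$, and $c$ is a bounded morphism onto a finite model. We may therefore assume that the countermodel is finite, and that all its states support $\Ax(\Lambda)$.

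Let $\Th(w)\in W^c$ be the set of declaratives true at $w$. Then $w$ and $\Th(w)$ have the same profiles, since profiles are definable. By (\ref{eq:N}), $\Th[s]\in N(\Th(w))$ for each $s\in\Sigma(w)$. No other closed set is in $N(\Th(w))$, since a single list distinguishes it from the finitely many sets $\Th[s]$. Thus $\Th$ is a bounded morphism onto a finite $\Lambda$-space on which $\theta$ fails, and Theorem~\ref{th:rep} applies.
\end{proof}

\noindent
We will modify countermodels in ways that preserve $A$-profiles. Whether a state supports a subformula of $\theta$ depends only on the $A$-types it contains. An induction on subformulas therefore gives the following.

\begin{observation}\label{obs:replace}
Let $M=(W,\Sigma,V)$ be a model, and let $M'$ be a model on a frame $(W',\Sigma')$ with $W'\subseteq W$ and the restricted valuation. Suppose that $\{s^A\mid s\in\Sigma'(w)\}=\nu_A(w)$ for all $w\in W'$, where types are computed in $M$. Then a state $s\subseteq W'$ supports $\theta$ in $M'$ iff it does in $M$.
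\end{observation}

\noindent
For instance, let $f:W\to W$ be idempotent and preserve $A$-types. Let $M_f$ have universe $f[W]$ and neighborhoods $\Sigma_f(w)=\{f[s]\mid s\in\Sigma(w)\}$. If $s$ refutes $\theta$ in $M$, then $f[s]$ refutes it in $M_f$. Moreover, inspection of the definitions shows that each of the properties
\begin{equation}\label{eq:list}
\cn{Dn},\ \cn U,\ \cn T,\ \cn D,\ \cn{Up},\ \cn{Ne},\ \cn{Ce},\ \cn{Dir},\ \cn{Abs}
\end{equation}
passes from $M$ to $M_f$. By the proof of Proposition~\ref{prop:sound}, these properties account for all the axioms other than \ax4, \ax5, \ax{Cv0}, \ax{Loc} and $\ax{Coh}_k$.

\begin{proof}[Proof of Theorem~\ref{th:main}, part 3]
We verify the hypothesis of Lemma~\ref{lem:finite} in four cases.

\medskip\noindent\textbf{Case 1: $\cn4,\cn5\notin\Lambda$.} Take a countermodel on a $\Lambda$-frame, and let $f$ send each world to a fixed representative of its $A$-type. Then $M_f$ is finite, and the properties in (\ref{eq:list}) ensure that its frame validates $\Ax(\Lambda)$.

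\medskip\noindent\textbf{Case 2: $\Lambda$ contains \cn5, or contains \cn4 and one of $\cn{Ce},\cn{Up}$.} Every $\Lambda$-frame is shallow by Observation~\ref{obs}. Given \cn5, let $h(w)=0$ if all successors of $w$ have the same neighborhoods as $w$, and $h(w)=1$ otherwise. In the other situation, let $h$ be $0$ on trivial worlds and $1$ elsewhere.

\medskip\noindent\textbf{Case 3: $\Lambda$ contains \cn4, omits $\cn5,\cn{Ce},\cn{Up}$, and is not of the tree kind.} If $\Lambda$ is of the antichain kind, then $\Lambda\setminus\{\cn{Cv}\}$ is of the plain kind and has the same axioms. So we may assume that $\Lambda$ is of the interval or plain kind. The completeness proof gives a countermodel $M$ on a $\Lambda$-frame $(X,\Sigma)$, where $X$ is a subspace and $R$ is the canonical relation.

Call $x$ \emph{maximal} if $xRy$ and $y^A=x^A$ imply $yRx$. Preorder the points of a given $A$-type by the reflexive closure of $R$. The upper set of each point is closed, so every chain has an upper bound by compactness. By Zorn's lemma, each non-maximal $x$ has a maximal successor $f(x)$ of the same type. Let $f$ fix the maximal points.

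By transitivity, the successors of $x$ in $M_f$ are successors of $x$ in $M$. Hence $M_f$ satisfies \cn4, and by (\ref{eq:list}) its frame validates $\Ax(\Lambda)$. To see that it is shallow, let $h(x)$ be the number of $A$-types in $\{x\}\cup R[x]$, computed in $M$. If $x$ is maximal and $xRy$, then $h(y)\le h(x)$. If equality holds, some $y'\in\{y\}\cup R[y]$ has the type of $x$. Then $y'Rx$ by maximality, so $yRx$ and $\Sigma(y)=\Sigma(x)$.

\medskip\noindent\textbf{Case 4: $\Lambda$ is of the tree kind.} Take the countermodel from the completeness proof. It is a disjoint union of trivial worlds and of frames from Case 3 of Proposition~\ref{prop:meet}, possibly closed under unions. Along the real nodes of a branch, $\Sigma$ and hence $\nu_A$ weakly decrease. For a real node $w$, let $w^\circ$ be the first real node $\le w$ with $\nu_A(w^\circ)=\nu_A(w)$; it is inner if $w$ is nontrivial. Put $\Sigma'(w)=\Sigma(w^\circ)$, and leave all other worlds unchanged. By Observation~\ref{obs:replace}, $\theta$ still fails. The conditions in $\Lambda$ other than \cn4 are preserved, since $\Sigma'(w)$ is one of the original families and includes $\Sigma(w)$.

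Let $v\in\bigcup\Sigma'(w)=R[w^\circ]$. If $v$ is outer, then $\Sigma'(v)=\Sigma(v)\subseteq\Sigma'(w)$. If $v$ is a node, then $v\ge w^\circ$. Since $\nu_A$ decreases along the branch, $v^\circ\ge w^\circ$, with equality if $\nu_A(v)=\nu_A(w)$. So again $\Sigma'(v)\subseteq\Sigma'(w)$, and we have a $\Lambda$-frame. It is shallow: let $h(w)=|\nu_A(w)|+2$ on nodes, $h=1$ on nontrivial outer worlds, and $h=0$ elsewhere.

\medskip
This proves the finite model property. Finite $\Lambda$-frames can be effectively listed, so the non-validities are recursively enumerable. The validities are recursively enumerable by part 1, since $\Ax(\Lambda)$ is. Hence validity is decidable.
\end{proof}

\section{Further work}\label{sec:further}

Our decidability proof gives no useful bound on running time, and the exact complexity of these logics remains to be determined. It would also be interesting to consider the weaker form of $\cap$-closure that applies only to overlapping neighborhoods, or to admit the empty neighborhood; the theorem does not cover these variants. Finally, Section~\ref{sec:nfa} concerns extensions of the basic system by axioms. It leaves open whether the exceptional logic has a finite presentation with additional inference rules.

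\end{document}
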